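\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
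\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{$E$-symmetric algebras and twisted potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite dimensional algebra is \emph{$E$-symmetric} in the sense of Bobi\'nski and Schr\"oer if $\Hom(M,\tau M)$ and $\Hom(\tau^-M,M)$ have the same dimension for every module $M$. Jacobian algebras have this property by a theorem of Derksen, Weyman and Zelevinsky. Bobi\'nski and Schr\"oer proved a converse for monomial algebras and for algebras of finite global dimension, and left open how $E$-symmetry is related to the stable $3$-Calabi-Yau property.

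We determine all $E$-symmetric algebras over an algebraically closed field of any characteristic. They are precisely the Jacobian algebras of twisted potentials, and also precisely the $1$-Iwanaga-Gorenstein algebras which are stably $3$-Calabi-Yau up to an automorphism fixing the vertices. In particular, stably $3$-Calabi-Yau $1$-Iwanaga-Gorenstein algebras are $E$-symmetric. We show that the converse fails, and that $E$-symmetric algebras need not be Jacobian. We also answer a question of Pfeifer on $\tau$-regular modules in the case of $\tau$-tilting finite algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $A$ be a basic finite dimensional algebra over an algebraically closed field $k$. The Auslander-Reiten formulas describe the dual of $\Ext^1_A(M,M)$ in two ways, as a quotient of $\Hom_A(M,\tau M)$ and as a quotient of $\Hom_A(\tau^-M,M)$. The dimensions
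\[E(M):=\dim_k\Hom_A(M,\tau M)\ \mbox{ and }\ E^-(M):=\dim_k\Hom_A(\tau^-M,M)\]
are called the \emph{$E$-invariants} of $M$. They are a main tool in the work of Derksen, Weyman and Zelevinsky on cluster algebras \cite{DWZ1,DWZ2}, and the modules with $E(M)=0$ are the subject of $\tau$-tilting theory \cite{AIR}. For most algebras the two invariants differ. Bobi\'nski and Schr\"oer singled out the algebras for which they do not.

\begin{definition}\cite{BS2}
The algebra $A$ is \emph{$E$-symmetric} if $E(M)=E^-(M)$ holds for all $M\in\mod A$.
\end{definition}

Finite dimensional Jacobian algebras of quivers with potential are $E$-symmetric. This goes back to \cite{DWZ2}, and it holds more generally for the hyperpotentials of Ladkani \cite{L}, see \cite[Theorem 1.2]{BS2}. Conversely, it is shown in \cite{BS2} that an $E$-symmetric algebra is the Jacobian algebra of a hyperpotential if it is monomial or has finite global dimension.

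Jacobian algebras have a second symmetry. They are $1$-Iwanaga-Gorenstein, and they are \emph{stably $3$-Calabi-Yau}, that is, the Serre functor $\Se$ of the singularity category $\Dsg(A)$ is isomorphic to $[3]$. Keller and Reiten \cite{KR} proved this for all $2$-Calabi-Yau tilted algebras. Among monomial algebras, this symmetry again characterises the Jacobian algebras of hyperpotentials \cite{GE}. This leads to the following question, whose second part is raised at the end of \cite[Section 4]{BS2}.

\begin{question}\label{main question}
\begin{enumerate}[\rm(1)]
\item Which algebras are $E$-symmetric? Are they all Jacobian algebras of hyperpotentials?
\item For a $1$-Iwanaga-Gorenstein algebra, how is $E$-symmetry related to being stably $3$-Calabi-Yau?
\end{enumerate}
\end{question}

We answer both parts completely. The answer requires potentials which are invariant under rotation only up to an automorphism. Let $Q$ be a finite quiver, where loops and $2$-cycles are allowed. Let $H$ be the completed path algebra of $Q$, and $\mm$ its radical.

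\begin{definition}\label{define twisted}
An element $W\in\bigoplus_{i\in Q_0}e_i\mm^3e_i$ can be written uniquely as $W=\sum_{a\in Q_1}r_aa$ with $r_a\in e_{t(a)}He_{s(a)}$. We call $W$ a \emph{twisted potential} if there is a continuous automorphism $\sigma$ of $H$ which fixes all $e_i$ and satisfies
\begin{equation}\label{twisted equation}
\sum_{a\in Q_1}r_aa=\sum_{a\in Q_1}\sigma(a)r_a.
\end{equation}
The \emph{Jacobian algebra} of $W$ is the quotient of $H$ by the closed ideal generated by all $r_a$.
\end{definition}

For $\sigma=1$, these are the reduced hyperpotentials. When $W$ is homogeneous and $\sigma$ is linear, they are twisted superpotentials, as studied by Dubois-Violette \cite{DV} and by Bocklandt, Schedler and Wemyss \cite{BSW}. Our main result is the following.

\begin{theorem}[Theorems \ref{two-sided theorem}, \ref{potential theorem} and \ref{CY theorem}]\label{main}
For a basic finite dimensional algebra $A$, the following conditions are equivalent.
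\begin{enumerate}[\rm(i)]
\item $A$ is $E$-symmetric.
\item For each simple $A$-module $S$, the modules $\tau\Omega S$ and $\Omega^{-1}S$ are isomorphic up to injective direct summands.
\item $A$ is isomorphic to the Jacobian algebra of a twisted potential.
\item $A$ is $1$-Iwanaga-Gorenstein, and $\Se\simeq(-)_\sigma[3]$ holds on $\Dsg(A)$ for an automorphism $\sigma$ of $A$ which fixes all vertices.
\item $A$ is $1$-Iwanaga-Gorenstein, and $\Se S\simeq S[3]$ holds in $\Dsg(A)$ for each simple $A$-module $S$.
\end{enumerate}
\end{theorem}

Thus an equality of dimensions determines the form of the relations of $A$ and the form of its Serre functor. The passage from (v) to (iv) is an analogue of the theorem of Green, Snashall and Solberg \cite{GSS} that an algebra with periodic simple modules is twisted periodic. Our construction of $W$ is related to the way in which superpotentials are read off from self-dual resolutions over graded algebras \cite{Boc,BSW}. Here there is no grading, and the duality is known only for one simple module at a time. We obtain $W$ and $\sigma$ by successive approximation.

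Theorem \ref{main} gives one implication for Question \ref{main question}(2). To disprove the other one, we exhibit a twisted potential for the algebras that Enomoto \cite{E} constructed as counterexamples to the periodicity conjecture.

\begin{theorem}[Corollary \ref{CY corollary} and Proposition \ref{counterexample}]
\begin{enumerate}[\rm(1)]
\item Each stably $3$-Calabi-Yau $1$-Iwanaga-Gorenstein algebra is $E$-symmetric, and is the Jacobian algebra of a twisted potential.
\item In every characteristic, there are $E$-symmetric algebras which are not stably $3$-Calabi-Yau and are not Jacobian algebras of hyperpotentials.
\end{enumerate}
\end{theorem}

Part (1) applies to every $2$-Calabi-Yau tilted algebra. Amiot asked whether these algebras are Jacobian \cite{Am}. Ladkani \cite{L} gave counterexamples in positive characteristic, and Keller and Liu \cite{KL} gave a positive answer in characteristic zero under assumptions on a dg enhancement. Our statement allows a twist, but needs no assumption on the characteristic or on enhancements.

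Finally we consider two weaker symmetry conditions from \cite{BS2}. They are formulated in terms of $\tau$-regular modules, whose definition is recalled in Section \ref{section regular}. The following question is due to Pfeifer, see \cite[Section 1.4]{BS2}.

\begin{question}\label{Pfeifer}
Assume that the generically $\tau$-regular components of the module varieties of $A$ coincide with the generically $\tau^-$-regular ones. Do the $\tau$-regular $A$-modules coincide with the $\tau^-$-regular ones?
\end{question}

The answer is positive for monomial algebras and for algebras of finite global dimension \cite{BS2}. We add a third class. The general case of Question \ref{Pfeifer} remains open.

\begin{theorem}[Theorem \ref{regular theorem}]
Question \ref{Pfeifer} has a positive answer for all $\tau$-tilting finite algebras.
\end{theorem}

\section{Preliminaries}

We write $A=H/\ii$, where $H$ is the completed path algebra of the quiver $Q$ of $A$, and $\mm^N\subset\ii\subset\mm^2$ for some $N$. An arrow $a$ goes from $s(a)$ to $t(a)$, and $ab$ means first $a$, then $b$. Modules are finite dimensional right modules unless stated otherwise. Let $D:=\Hom_k(-,k)$, $(-)^*:=\Hom_A(-,A)$ and $\nu:=-\otimes_ADA$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext$. Our reference for Auslander-Reiten theory is \cite{ARS}.

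Let $J:=\rad A$. For $i\in Q_0$, let $S_i$ be the corresponding simple module, and
\[P_i:=e_iA,\quad I_i:=D(Ae_i),\quad R_i:=\Omega S_i=e_iJ,\quad C_i:=\Omega^{-1}S_i=D(Je_i).\]
For $M\in\mod A$, let $d_i(M):=\dim_kMe_i$ and
\[g_i(M):=\hom(M,S_i)-\ext^1(M,S_i),\qquad g_i^-(M):=\hom(S_i,M)-\ext^1(S_i,M).\]
A minimal projective presentation $P'\to P\to X\to0$ gives an exact sequence
\[0\to\Hom_A(X,M)\to\Hom_A(P,M)\to\Hom_A(P',M)\to D\Hom_A(M,\tau X)\to0,\]
see \cite[Proposition 2.4]{AIR}. Together with its dual, it yields the well-known formulas
\begin{align}
\hom(X,M)-\hom(M,\tau X)&=\sum_{i\in Q_0}g_i(X)d_i(M),\label{g formula}\\
\hom(M,X)-\hom(\tau^-X,M)&=\sum_{i\in Q_0}g^-_i(X)d_i(M).\label{g- formula}
\end{align}

\begin{lemma}\label{delta}
Let $\delta_i(M):=\hom(R_i,M)-\hom(M,C_i)$. Then
\[E^-(M)-E(M)=\sum_{i\in Q_0}\delta_i(M)d_i(M).\]
\end{lemma}

\begin{proof}
Applying $\Hom_A(M,-)$ to $0\to S_i\to I_i\to C_i\to0$, we get $g_i(M)=d_i(M)-\hom(M,C_i)$. Dually, $g_i^-(M)=d_i(M)-\hom(R_i,M)$. Hence $\delta_i=g_i-g_i^-$. Now subtract \eqref{g- formula} from \eqref{g formula} for $X=M$.
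\end{proof}

We use the following theorem of Auslander, see also \cite{Bon}.

\begin{proposition}\cite{Au}\label{Auslander}
If $X,Y\in\mod A$ satisfy $\hom(M,X)=\hom(M,Y)$ for all $M\in\mod A$, then $X\simeq Y$.
\end{proposition}

The algebra $A$ is \emph{$1$-Iwanaga-Gorenstein} if $\idim A_A\le1$ and $\pdim(DA)_A\le1$. In this case, the category
\[\CM A:=\{X\in\mod A\mid\Ext^j_A(X,A)=0\mbox{ for all }j>0\}\]
consists of the submodules of projective modules. The \emph{singularity category} $\Dsg(A)$ is the quotient of the bounded derived category of $\mod A$ by the perfect complexes. We recall its basic properties.

\begin{proposition}[\cite{Bu}, {\cite[Chapter 6]{Kr}}]\label{Gorenstein}
Let $A$ be a $1$-Iwanaga-Gorenstein algebra.
\begin{enumerate}[\rm(1)]
\item The canonical functor $\underline{\CM}A\to\Dsg(A)$ is an equivalence.
\item Injective modules vanish in $\Dsg(A)$, and $D$ induces a duality between $\Dsg(A)$ and $\Dsg(A^{\op})$.
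\item $\Se:=(-\otimes_A^{\mathbf L}DA)[-1]$ is a Serre functor of $\Dsg(A)$.
\end{enumerate}
\end{proposition}

Isomorphisms involving $\Se$ are understood as isomorphisms of $k$-linear functors. For $X\in\CM A$ and $j>0$, we have $\Tor^A_j(X,DA)\simeq D\Ext_A^j(X,A)=0$. Hence each exact sequence $0\to X\to P\to M\to0$ with $P$ projective gives an isomorphism
\begin{equation}\label{Serre}
\Se M\simeq\nu X\ \mbox{ in }\Dsg(A),
\end{equation}
which is natural in the sequence.

\section{$E$-symmetric algebras and two-sided presentations}

The arrows starting at a vertex $i$ generate the right module $e_iJ$, and the arrows ending at $i$ generate the left module $Je_i$. We show that $A$ is $E$-symmetric exactly when a single matrix gives the relations in both cases.

\begin{definition}
A \emph{two-sided presentation} at $i\in Q_0$ is a matrix $m=(m_{ba})$ with $m_{ba}\in e_{t(b)}Je_{s(a)}$, indexed by the arrows $b$ and $a$ with $s(b)=i=t(a)$, such that both of the following sequences are exact:
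\begin{gather}
\bigoplus_{t(a)=i}e_{s(a)}A\xrightarrow{\ m\cdot\ }\bigoplus_{s(b)=i}e_{t(b)}A\xrightarrow{\ (b\cdot)\ }e_iJ\to0,\label{right sequence}\\
\bigoplus_{s(b)=i}Ae_{t(b)}\xrightarrow{\ \cdot m\ }\bigoplus_{t(a)=i}Ae_{s(a)}\xrightarrow{\ (\cdot a)\ }Je_i\to0.\label{left sequence}
\end{gather}
\end{definition}

Zero rows and zero columns are allowed. For instance, if $A$ is hereditary, then $m=0$ is a two-sided presentation at every vertex.

\begin{theorem}\label{two-sided theorem}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is $E$-symmetric.
\item For each $i\in Q_0$, the modules $\tau R_i$ and $C_i$ are isomorphic up to injective direct summands.
\item $A$ has a two-sided presentation at each vertex.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) The functions $\delta_j$ and $d_j$ are additive on direct sums. Applying Lemma \ref{delta} to $M\oplus S_i$, $M$ and $S_i$, we obtain
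\[\delta_i(M)=-\sum_{j\in Q_0}\delta_j(S_i)d_j(M).\]
Together with \eqref{g formula} for $X=R_i$, this gives
\[\hom(M,\tau R_i)-\hom(M,C_i)=-\sum_{j\in Q_0}\big(\delta_j(S_i)+g_j(R_i)\big)d_j(M).\]
The coefficients are integers which do not depend on $M$, and $d_j(M)=\hom(M,I_j)$. Thus there are injective modules $I$ and $I'$ such that $\hom(M,\tau R_i\oplus I)=\hom(M,C_i\oplus I')$ for all $M$. Now (ii) follows from Proposition \ref{Auslander}.

(ii)$\Rightarrow$(iii) By applying $D$, we see that $\Tr R_i$ and $Je_i$ are isomorphic up to projective direct summands. Since $\Tr R_i$ has no non-zero projective direct summand, there is a projective left module $P$ with $Je_i\simeq\Tr R_i\oplus P$.

Let $F:=\bigoplus_{s(b)=i}e_{t(b)}A$ and $G:=\bigoplus_{t(a)=i}Ae_{s(a)}$. The maps $F\to e_iJ$ and $G\to Je_i$ in \eqref{right sequence} and \eqref{left sequence} are projective covers. Extend the first one to a minimal projective presentation $F'\xrightarrow{f}F\to e_iJ\to0$. Then we have an exact sequence
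\[F^*\xrightarrow{\ \binom{f^*}{0}\ }F'^*\oplus P\to Je_i\to0.\]
Its second map is a projective cover, since $f^*$ is a radical map. So there is an isomorphism $u:F'^*\oplus P\to G$ compatible with the maps to $Je_i$. Let $m$ be the matrix of $\varphi:=u\circ\binom{f^*}{0}:F^*\to G$. Its entries belong to $J$, and \eqref{left sequence} is exact. The first map in \eqref{right sequence} is $\varphi^*=(f\ \ 0)\circ u^*$, which has the same image as $f$. Hence \eqref{right sequence} is exact too.

(iii)$\Rightarrow$(i) This is a rank computation of the kind used for Jacobian algebras in \cite{DWZ2}. For $M\in\mod A$, right multiplication by $m$ gives a linear map
\[\gamma:\bigoplus_{s(b)=i}Me_{t(b)}\to\bigoplus_{t(a)=i}Me_{s(a)}.\]
Applying $\Hom_A(-,M)$ to \eqref{right sequence}, we get $\Ker\gamma\simeq\Hom_A(R_i,M)$. Applying $M\otimes_A-$ to \eqref{left sequence}, we get $\Cok\gamma\simeq M\otimes_AJe_i\simeq D\Hom_A(M,C_i)$. Therefore
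\[\delta_i(M)=\sum_{s(b)=i}d_{t(b)}(M)-\sum_{t(a)=i}d_{s(a)}(M).\]
In the sum $\sum_i\delta_i(M)d_i(M)$, each arrow $a$ contributes $d_{s(a)}(M)d_{t(a)}(M)$ once with each sign. So the sum vanishes, and $E(M)=E^-(M)$ by Lemma \ref{delta}.
\end{proof}

\section{Twisted potentials coming from two-sided presentations}

Each $W\in\bigoplus_ie_i\mm^3e_i$ has a unique expression
\begin{equation}\label{expand W}
W=\sum_{s(b)=t(a)}b\,w_{ba}\,a\ \mbox{ with }\ w_{ba}\in e_{t(b)}\mm e_{s(a)}.
\end{equation}
We define the \emph{right} and \emph{left derivatives} of $W$ by
\[\rho_a(W):=\sum_bb\,w_{ba}\ \mbox{ and }\ \lambda_b(W):=\sum_aw_{ba}\,a.\]
Thus $W=\sum_a\rho_a(W)a=\sum_bb\lambda_b(W)$, and both $\rho_a(W)$ and $\lambda_a(W)$ belong to $e_{t(a)}He_{s(a)}$. We say that a family of elements \emph{generates} $\ii$ if $\ii$ is the smallest closed ideal containing it. The aim of this section is the following result.

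\begin{theorem}\label{potential theorem}
The following conditions are equivalent for $A=H/\ii$.
\begin{enumerate}[\rm(i)]
\item $A$ has a two-sided presentation at each vertex.
\item There is $W\in\bigoplus_ie_i\mm^3e_i$ such that each of the families $(\rho_a(W))_{a\in Q_1}$ and $(\lambda_a(W))_{a\in Q_1}$ generates $\ii$.
\item There is a twisted potential $W$ such that $(\rho_a(W))_{a\in Q_1}$ generates $\ii$.
\end{enumerate}
Moreover, for $W$ as in {\rm(iii)}, the images in $A$ of the elements $w_{ba}$ give a two-sided presentation at each vertex.
\end{theorem}

We first translate the exactness of \eqref{right sequence} and \eqref{left sequence} into statements about $\ii$. Note that $\mm=\bigoplus_bbH=\bigoplus_aHa$. All products of the ideals $\mm$ and $\ii$ are closed, since they contain a power of $\mm$.

\begin{lemma}\label{generation}
Let $W$ be as in \eqref{expand W}, and let $m_{ba}$ be the image of $w_{ba}$ in $A$. Then the following conditions are equivalent.
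\begin{enumerate}[\rm(i)]
\item The sequence \eqref{right sequence} is exact for each $i\in Q_0$.
\item $\ii=\sum_a\rho_a(W)H+\mm\ii$.
\item The family $(\rho_a(W))_a$ generates $\ii$.
\end{enumerate}
Dually, \eqref{left sequence} is exact for each $i\in Q_0$ if and only if $(\lambda_a(W))_a$ generates $\ii$.
\end{lemma}

\begin{proof}
(i)$\Leftrightarrow$(ii) The map $(x_b)\mapsto\sum_bbx_b$ identifies the middle term of \eqref{right sequence} with $e_i\mm/e_i\mm\ii$. Then the kernel of the second map is $e_i\ii/e_i\mm\ii$, and the image of the first map is generated by the classes of the $\rho_a(W)$ with $t(a)=i$.

(ii)$\Leftrightarrow$(iii) The right-hand side of (ii) is a two-sided ideal containing a power of $\mm$, so it is closed. Thus (iii) implies (ii). Conversely, iterating (ii) gives $\ii=\sum_aH\rho_a(W)H+\mm^n\ii$ for all $n$, which implies (iii).
\end{proof}

The main step is the following approximation argument.

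\begin{proposition}\label{approximation}
Assume that $W$ satisfies Theorem \ref{potential theorem}{\rm(ii)}. Then there is a twisted potential $W'$ such that $\rho_a(W')-\rho_a(W)\in\mm\ii$ for all $a\in Q_1$.
\end{proposition}

\begin{proof}
Write $\rho_a:=\rho_a(W)$ and $\lambda_a:=\lambda_a(W)$, and let $V:=\ii/(\mm\ii+\ii\mm)$. Fix $i,j\in Q_0$. As $a$ runs over the arrows from $i$ to $j$, the classes of the $\rho_a$ span $e_jVe_i$, and so do the classes of the $\lambda_a$. Two linear surjections between the same pair of finite dimensional vector spaces differ by an automorphism of the source. Hence there is an invertible matrix $(c_{ba})$ over $k$, indexed by the arrows from $i$ to $j$, such that
\[\lambda_b-\sum_ac_{ba}\rho_a\in\mm\ii+\ii\mm.\]
We do this for all $i$ and $j$, and put $\ell_a:=\sum_bc_{ba}b$. Since $\sum_a\rho_aa=\sum_bb\lambda_b$, we obtain
\begin{equation}\label{start}
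\sum_a\rho_aa-\sum_a\ell_a\rho_a\in\mm^2\ii+\mm\ii\mm.
\end{equation}

For each $n\ge1$, we construct $r_a^{(n)}\in e_{t(a)}He_{s(a)}$ and $z_a^{(n)}\in e_{s(a)}He_{t(a)}$ such that
\begin{equation}\label{error}
\varepsilon_n:=\sum_ar_a^{(n)}a-\sum_az_a^{(n)}r_a^{(n)}\in\mm^{n+1}\ii+\mm^n\ii\mm,
\end{equation}
and such that $r_a^{(n+1)}-r_a^{(n)}\in\mm^n\ii$ and $z_a^{(n+1)}-z_a^{(n)}\in\mm^{n+1}$. By \eqref{start}, we can start with $r_a^{(1)}:=\rho_a$ and $z_a^{(1)}:=\ell_a$.

Assume that the construction has been carried out up to $n$. By \eqref{error}, we can write
\[\varepsilon_n=x+\sum_av_aa\ \mbox{ with }\ x\in\mm^{n+1}\ii\ \mbox{ and }\ v_a\in\mm^n\ii.\]
Since $\varepsilon_n\in\bigoplus_ie_iHe_i$, we may assume $v_a\in e_{t(a)}He_{s(a)}$. Let $r_a^{(n+1)}:=r_a^{(n)}-v_a$. Then
\[y:=\sum_ar_a^{(n+1)}a-\sum_az_a^{(n)}r_a^{(n+1)}=x+\sum_az_a^{(n)}v_a\in\mm^{n+1}\ii.\]
We have $r_a^{(n+1)}-\rho_a\in\mm\ii$, so the classes of the $r_a^{(n+1)}$ span $V$. Therefore
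\[\mm^{n+1}\ii=\sum_a\mm^{n+1}r_a^{(n+1)}+\mm^{n+2}\ii+\mm^{n+1}\ii\mm.\]
Thus there are $u_a\in\mm^{n+1}$ with
\[y-\sum_au_ar_a^{(n+1)}\in\mm^{n+2}\ii+\mm^{n+1}\ii\mm.\]
Since $y\in\bigoplus_ie_iHe_i$, we may assume $u_a\in e_{s(a)}He_{t(a)}$. With $z_a^{(n+1)}:=z_a^{(n)}+u_a$, condition \eqref{error} holds for $n+1$.

Since $H$ is complete, the limits $r_a:=\lim_nr_a^{(n)}$ and $z_a:=\lim_nz_a^{(n)}$ exist. They satisfy
\[\sum_ar_aa=\sum_az_ar_a,\qquad r_a-\rho_a\in\mm\ii,\qquad z_a-\ell_a\in\mm^2.\]
Let $\sigma$ be the continuous endomorphism of $H$ with $\sigma(e_i)=e_i$ and $\sigma(a)=z_a$. It acts on $\mm/\mm^2$ by the invertible matrices $(c_{ba})$, so it is an automorphism. Since $r_a\in\ii\subset\mm^2$, the element $W':=\sum_ar_aa$ is the desired twisted potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{potential theorem}]
(i)$\Leftrightarrow$(ii) Given two-sided presentations, lift their entries to elements $w_{ba}\in e_{t(b)}\mm e_{s(a)}$ and define $W$ by \eqref{expand W}. Both implications then follow from Lemma \ref{generation}.

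(ii)$\Rightarrow$(iii) Take $W'$ as in Proposition \ref{approximation}. Condition (ii) of Lemma \ref{generation} holds for $W$, and hence for $W'$.

(iii)$\Rightarrow$(ii) Let $r_a:=\rho_a(W)$, and let $\sigma$ satisfy \eqref{twisted equation}. Write $\sigma(a)=\sum_{s(b)=s(a)}b\,h_{ba}$ with $h_{ba}\in e_{t(b)}He_{t(a)}$. Then \eqref{twisted equation} gives
\[\lambda_b(W)=\sum_{s(a)=s(b)}h_{ba}r_a.\]
For each $i$, the matrix $(h_{ba})_{s(a)=s(b)=i}$ is invertible modulo $\mm$, and hence invertible. Thus the $\lambda_b(W)$ generate the same ideal as the $r_a$, and $W$ itself satisfies (ii). By Lemma \ref{generation}, this also proves the last assertion.
\end{proof}

\section{Singularity categories of $E$-symmetric algebras}

\subsection{Main results}
For an automorphism $\sigma$ of $A$ and $M\in\mod A$, let $M_\sigma$ be the vector space $M$ with the action $x\cdot a:=x\sigma(a)$. We use the analogous notation ${}_\sigma N$ for left modules.

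\begin{theorem}\label{CY theorem}
The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is $E$-symmetric.
\item $A$ is $1$-Iwanaga-Gorenstein, and $\Se\simeq(-)_\sigma[3]$ for an automorphism $\sigma$ of $A$ which fixes all $e_i$.
\item $A$ is $1$-Iwanaga-Gorenstein, and $\Se S_i\simeq S_i[3]$ in $\Dsg(A)$ for each $i\in Q_0$.
\end{enumerate}
\end{theorem}

We give the proof in the next subsection. Together with Theorems \ref{two-sided theorem} and \ref{potential theorem}, it establishes Theorem \ref{main}. Let us first draw the consequences. A \emph{$2$-Calabi-Yau tilted algebra} is the endomorphism algebra of a basic cluster tilting object in a Hom-finite $2$-Calabi-Yau triangulated category.

\begin{corollary}\label{CY corollary}
\begin{enumerate}[\rm(1)]
\item If $A$ is $1$-Iwanaga-Gorenstein and stably $3$-Calabi-Yau, then $A$ is $E$-symmetric and is the Jacobian algebra of a twisted potential. In particular, this holds for all $2$-Calabi-Yau tilted algebras.
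\item A selfinjective algebra is $E$-symmetric if and only if $\Omega^4S\simeq\nu^{-1}S$ holds for each non-projective simple module $S$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first assertion is Theorem \ref{main}(iv)$\Rightarrow$(i),(iii) with $\sigma=1$. By \cite[Proposition 2.1, Theorem 3.3]{KR}, $2$-Calabi-Yau tilted algebras satisfy the assumptions.

(2) Here $\Dsg(A)$ is the stable module category, with $[1]=\Omega^{-1}$ and $\Se=\nu\Omega$. So this is Theorem \ref{CY theorem}(i)$\Leftrightarrow$(iii).
\end{proof}

The ``only if'' part of (2) is \cite[Proposition 1.6]{BS2}. We next show that the twist in Theorem \ref{main} cannot be removed.

\begin{example}\label{Enomoto example}
Let $Q$ have vertices $i\in\mathbb Z/3\mathbb Z$ and arrows $\alpha_i,\beta_i:i\to i+1$. For $q\in k^\times$, let $q_1:=q$ and $q_2=q_3:=1$, and
\begin{align*}
x_i&:=\alpha_i\alpha_{i+1}-q_i^{-1}\beta_i\alpha_{i+1}\beta_{i+2}\alpha_i\beta_{i+1},\\
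y_i&:=\beta_i\beta_{i+1}-q_i\,\alpha_i\beta_{i+1}\alpha_{i+2}\beta_i\alpha_{i+1}.
\end{align*}
Enomoto \cite{E} defined the algebra $\Lambda(q)$ by the relations $x_i$, $y_i$, $\alpha_i\alpha_{i+1}\beta_{i+2}$ and $\beta_i\beta_{i+1}\alpha_{i+2}$. For $c\in k^\times$, let $U_c$ be the module of dimension vector $(1,1,0)$ on which $\alpha_1$ acts by $c$ and $\beta_1$ acts by $1$. We need the following results from \cite[Sections 2--4]{E}, which hold for every $q\in k^\times$.
\begin{enumerate}[\rm(a)]
\item $\Lambda(q)$ has dimension $36$ and is twisted periodic. Hence it is selfinjective by \cite[Lemma 1.5]{GSS}.
\item For each $i$, there is an exact sequence
\[0\to S_i\to P_i\to P_{i+2}^{\oplus2}\to P_{i+1}^{\oplus2}\xrightarrow{(\alpha_i\ \beta_i)}P_i\to S_i\to0.\]
The columns of the middle map are obtained from $x_i$ and $y_i$ by removing the first arrow.
\item $\Omega^2U_c\simeq U_{qc}$ for each $c\in k^\times$.
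\end{enumerate}
By (b) and the argument of Lemma \ref{generation}, the $x_i$ and $y_i$ generate the ideal of relations in $H$. For $\kappa_i:=(q_iq_{i+1})^{-1}$, expanding both sides shows that
\[x_i\alpha_{i+2}+\kappa_iy_i\beta_{i+2}=\alpha_ix_{i+1}+\kappa_i\beta_iy_{i+1}.\]
Let $W$ be the sum of these three elements. Then $\rho_{\alpha_i}(W)=x_{i+1}$ and $\rho_{\beta_i}(W)=\kappa_{i+1}y_{i+1}$. Thus $W$ is a twisted potential with Jacobian algebra $\Lambda(q)$, where
\[\sigma(\alpha_i)=\alpha_i,\qquad\sigma(\beta_1)=q^{-1}\beta_1,\qquad\sigma(\beta_2)=q\beta_2,\qquad\sigma(\beta_3)=\beta_3.\]
\end{example}

\begin{proposition}\label{counterexample}
For $q\neq0,1$, the algebra $\Lambda(q)$ is $E$-symmetric. It is not stably $3$-Calabi-Yau, and it is not the Jacobian algebra of any hyperpotential.
\end{proposition}

\begin{proof}
The first assertion follows from Example \ref{Enomoto example} and Theorems \ref{potential theorem} and \ref{two-sided theorem}. Let $A:=\Lambda(q)$. If $A$ is stably $3$-Calabi-Yau, then (a) and (c) give
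\[\Ext^1_A(U_c,U_c)\simeq D\underline{\Hom}_A(U_c,\Omega^{-2}U_c)\simeq D\underline{\Hom}_A(U_c,U_{c/q}).\]
The right-hand side vanishes, since there are no non-zero maps between the Kronecker modules $U_c$ and $U_{c'}$ for $c\neq c'$. The left-hand side does not vanish: a non-split self-extension is obtained by letting $\beta_1$ act as the identity of $k^2$ and $\alpha_1$ as a Jordan block with eigenvalue $c$. This is a contradiction.

Finite dimensional Jacobian algebras of hyperpotentials are $2$-Calabi-Yau tilted \cite{L}, and hence stably $3$-Calabi-Yau \cite{KR}. This gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{CY theorem}}
In the next two statements, $A=H/\ii$ is the Jacobian algebra of a twisted potential $W=\sum_ar_aa$, and $\sigma$ satisfies \eqref{twisted equation}. Unadorned tensor products are over $k$.

For an arrow $b$, let $\Delta_b:H\to He_{s(b)}\widehat\otimes e_{t(b)}H$ be the continuous linear map which sends a path $p$ to $\sum_{p=ubv}u\otimes v$. It is a derivation for the bimodule structure $x(u\otimes v)y=xu\otimes vy$. Applying it to \eqref{twisted equation}, we obtain
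\begin{equation}\label{derivative}
\sum_a\big(\Delta_b(r_a)a-\sigma(a)\Delta_b(r_a)\big)=\sum_a\Delta_b(\sigma(a))r_a-r_b\otimes e_{t(b)}.
\end{equation}

\begin{lemma}\label{descent}
We have $\sigma(\ii)=\ii$. Thus $\sigma$ induces an automorphism of $A$ which fixes all $e_i$.
\end{lemma}

\begin{proof}
Apply the continuous linear map $u\otimes v\mapsto\sigma(v)u$ to \eqref{derivative}. It sends $u\otimes va$ and $\sigma(a)u\otimes v$ to the same element, so it annihilates the left-hand side. It sends $\Delta_b(\sigma(a))r_a$ into the closed ideal $\sigma(\ii)$, and $r_b\otimes e_{t(b)}$ to $r_b$. Hence $r_b\in\sigma(\ii)$ for all $b$, and $\ii\subset\sigma(\ii)$. Equality holds, since both ideals have the same finite codimension.
\end{proof}

Consider the projective $A$-bimodules
\[F_0:=\bigoplus_{i\in Q_0}Ae_i\otimes e_iA,\quad F_1:=\bigoplus_{a\in Q_1}Ae_{s(a)}\otimes e_{t(a)}A,\quad F_2:=\bigoplus_{a\in Q_1}Ae_{t(a)}\otimes e_{s(a)}A.\]
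We write $(x\otimes y)_a$ for an element of the summand indexed by $a$. Since the $r_a$ generate $\ii$, we have the standard exact sequence
\begin{equation}\label{bimodule}
F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0\xrightarrow{d_0}A\to0,
\end{equation}
see for example \cite{BK}. Here $d_0$ is the multiplication, and
\[d_1(x\otimes y)_a=xa\otimes y-x\otimes ay,\qquad d_2(x\otimes y)_a=\sum_b\big(x\Delta_b(r_a)y\big)_b.\]
Let $(-)^\vee:=\Hom_{A^{\mathrm e}}(-,A^{\mathrm e})$. The identifications $(Ae_i\otimes e_jA)^\vee=Ae_j\otimes e_iA$ give $F_1^\vee=F_2$ and $F_2^\vee=F_1$. If we write $\sum u_{ab}\otimes v_{ab}$ for the image of $\Delta_b(r_a)$ in $A\otimes A$, then
\[d_2^\vee(x\otimes y)_b=\sum_a\sum(xv_{ab}\otimes u_{ab}y)_a.\]
We define twisted versions of $d_1$ and $d_0$ by
\[d_1^\sigma(x\otimes y)_a:=xa\otimes y-x\otimes\sigma(a)y\ \mbox{ and }\ d_0^\sigma(x\otimes y):=\sigma(x)y.\]

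\begin{proposition}\label{dual complex}
The following sequence of $A$-bimodules is exact:
\begin{equation}\label{dual bimodule}
F_1^\vee\xrightarrow{d_2^\vee}F_2^\vee=F_1\xrightarrow{d_1^\sigma}F_0\xrightarrow{d_0^\sigma}{}_\sigma A\to0.
\end{equation}
\end{proposition}

\begin{proof}
The linear automorphisms $1\otimes\sigma$ of $F_1$ and $F_0$, together with $\sigma:A\to A$, transform $d_1$ and $d_0$ into $d_1^\sigma$ and $d_0^\sigma$. So \eqref{dual bimodule} is exact at $F_0$ and at ${}_\sigma A$.

The map $d_1^\sigma d_2^\vee$ sends the generator indexed by $b$ to
\[\sum_a\sum\big(v_{ab}a\otimes u_{ab}-v_{ab}\otimes\sigma(a)u_{ab}\big).\]
After exchanging the tensor factors, this is the image in $A\otimes A$ of the left-hand side of \eqref{derivative}. The image of the right-hand side is zero. Thus \eqref{dual bimodule} is a complex.

Let $L$ be its homology at $F_1$. The exact sequence $F_1\to F_0\to{}_\sigma A\to0$ consists of projective right $A$-modules. Hence the formation of $\Ker d_1^\sigma$, and therefore of $L$, commutes with $-\otimes_AN$ for every left module $N$. For the simple left module $N$ at $i$, it follows that $L\otimes_AN$ is the homology of
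\[\bigoplus_{s(b)=i}Ae_{t(b)}\to\bigoplus_{t(a)=i}Ae_{s(a)}\xrightarrow{(\cdot a)}Ae_i.\]
Only those terms $u\otimes v$ of $\Delta_b(r_a)$ for which $u$ is a trivial path contribute to the first map. Since $r_a=\sum_bb\,w_{ba}$, this map is right multiplication by the matrix $(w_{ba})$. By the last assertion of Theorem \ref{potential theorem}, the homology vanishes. Thus $L=LJ$, and $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CY theorem}]
(i)$\Rightarrow$(ii) We have $\hom(\tau^-A,A)=E(A)=0$ and $\hom(DA,\tau DA)=E^-(DA)=0$. These equalities mean that $\idim A\le1$ and $\pdim DA\le1$. So $A$ is $1$-Iwanaga-Gorenstein, as is known from \cite{BS2}.

By Theorems \ref{two-sided theorem} and \ref{potential theorem}, $A$ is the Jacobian algebra of a twisted potential. Let $\sigma$ be the automorphism of $A$ from Lemma \ref{descent}. For $M\in\mod A$, let $X_M:=\Ker(M\otimes_Ad_0)$. By \eqref{bimodule}, we have a projective presentation
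\begin{equation}\label{presentation X}
M\otimes_AF_2\to M\otimes_AF_1\to X_M\to0.
\end{equation}
For each finitely generated projective bimodule $F$, there is an isomorphism $(M\otimes_AF)^*\simeq F^\vee\otimes_ADM$, natural in $M$ and $F$. Hence $\nu(M\otimes_AF)\simeq D(F^\vee\otimes_ADM)$.

The terms of \eqref{dual bimodule} are projective right modules, so it stays exact under $D(-\otimes_ADM)$. We splice the result with the image of \eqref{presentation X} under $\nu$. This gives an exact sequence
\[0\to M_\sigma\to D(F_0\otimes_ADM)\to\nu(M\otimes_AF_2)\to\nu(M\otimes_AF_1)\to\nu X_M\to0,\]
which is natural in $M$. Its three middle terms are injective. By \eqref{Serre}, we obtain isomorphisms
\[\Se M\simeq\nu X_M\simeq M_\sigma[3]\]
in $\Dsg(A)$, which are natural in $M\in\mod A$. By Proposition \ref{Gorenstein}(1), they give an isomorphism of functors on $\Dsg(A)$.

(ii)$\Rightarrow$(iii) We have $(S_i)_\sigma\simeq S_i$, since $\sigma$ fixes all vertices.

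(iii)$\Rightarrow$(i) Let $P''\to P'\to P\to R_i\to0$ be the beginning of a minimal projective resolution. By the exact sequence $0\to\tau R_i\to\nu P'\to\nu P\to\nu R_i\to0$ and \eqref{Serre}, we have
\[\tau R_i\simeq(\nu R_i)[-2]\simeq(\Se S_i)[-2]\simeq S_i[1]\simeq C_i\ \mbox{ in }\Dsg(A).\]
Applying $D$, we get $\Tr R_i\simeq Je_i$ in $\Dsg(A^{\op})$. Since $R_i\in\CM A$, we have $\Ext^1_A(R_i,A)=0$, and so $\Tr R_i$ embeds in $P''^*$. Thus both $\Tr R_i$ and $Je_i$ belong to $\CM A^{\op}$. By Proposition \ref{Gorenstein}(1), they are isomorphic up to projective direct summands. Hence condition (ii) of Theorem \ref{two-sided theorem} holds, and $A$ is $E$-symmetric.
\end{proof}

\section{$\tau$-regular modules over $\tau$-tilting finite algebras}\label{section regular}

For $M\in\mod A$, let $c_A(M)$ be the local dimension at $M$ of the variety of $A$-modules with the same dimension vector, minus the dimension of the orbit of $M$. Voigt's lemma and the Auslander-Reiten formulas give
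\[c_A(M)\le\ext^1_A(M,M)\le\min\{E(M),E^-(M)\}.\]
The first inequality is an equality if $\Ext^2_A(M,M)=0$, since $M$ is then a smooth point of the module scheme \cite{Ge}.

The module $M$ is \emph{$\tau$-regular} if $c_A(M)=E(M)$, and \emph{$\tau$-rigid} if $E(M)=0$. An irreducible component of a module variety is \emph{generically $\tau$-regular} if it has a dense open subset consisting of $\tau$-regular modules. The corresponding notions for $\tau^-$ are defined using $E^-$. The algebra $A$ is \emph{$\tau$-tilting finite} if it has only finitely many indecomposable $\tau$-rigid modules up to isomorphism.

\begin{theorem}\label{regular theorem}
For a $\tau$-tilting finite algebra $A$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item The $\tau$-regular modules coincide with the $\tau^-$-regular modules.
\item The generically $\tau$-regular components coincide with the generically $\tau^-$-regular components.
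\item The $\tau$-rigid modules coincide with the $\tau^-$-rigid modules.
\end{enumerate}
\end{theorem}

These conditions are strictly weaker than $E$-symmetry. For example, $k[x,y]/(x^2,y^2)$ satisfies them but is not $E$-symmetric \cite[Section 1.4]{BS2}. The proof uses the following known results.

\begin{proposition}\label{tau facts}
\begin{enumerate}[\rm(1)]
\item\cite[Theorem 1.1]{BS1} Let $P'\xrightarrow{f}P\to M\to0$ be a minimal projective presentation. Then $M$ is $\tau$-regular if and only if $f$ has maximal rank among the elements of $\Hom_A(P',P)$.
\item\cite[Proposition 2.2, Theorem 2.7]{AIR} Each functorially finite torsion class has the form $\Fac T$, where $T$ is $\tau$-rigid and is a tilting module over the quotient of $A$ by the annihilator of $T$.
\item\cite{DIJ} If $A$ is $\tau$-tilting finite, then each torsion class in $\mod A$ is functorially finite, and each element of $K_0(\operatorname{proj}A)$ is the class of a two-term presilting complex.
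\end{enumerate}
\end{proposition}

We describe regularity in terms of an ideal of $A$. The first lemma holds for all algebras.

\begin{lemma}\label{ideal criterion}
Let $\fa$ be an ideal of $A$, $B:=A/\fa$ and $N\in\mod B$. Consider the condition
\begin{equation}\label{condition}
\Hom_A(\fa,N)=0\ \mbox{ and }\ \idim_BN\le1.
\end{equation}
\begin{enumerate}[\rm(1)]
\item If \eqref{condition} holds, then $N$ is a $\tau^-$-regular $A$-module.
\item If $N$ is a $\tau^-$-rigid $A$-module with annihilator $\fa$, then \eqref{condition} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\to N\to L\to N'\to0$ be exact in $\mod A$ with $N'\in\mod B$. For $x\in L$, the map $r\mapsto xr$ belongs to $\Hom_A(\fa,N)=0$. Hence $L\in\mod B$, and $\Ext^1_A(N',N)=\Ext^1_B(N',N)$. In particular, if $d_i(N)\neq0$, then $g_i^-(N)$ is the same over $A$ and over $B$. By \eqref{g- formula}, we get $E^-_A(N)=E^-_B(N)$.

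Since $\idim_BN\le1$, we have $E^-_B(N)=\ext^1_B(N,N)$ and $\Ext^2_B(N,N)=0$. The module varieties of $B$ are closed subvarieties of those of $A$. Thus
\[E_A^-(N)=\ext^1_B(N,N)=c_B(N)\le c_A(N)\le E^-_A(N).\]

(2) We have $\Ext^1_A(\Sub N,N)=0$ by \cite{AS}. Since $N$ is a faithful $B$-module, $\Sub N$ contains all submodules of projective $B$-modules. Therefore $\Ext^2_B(-,N)=0$. Moreover, the sequence $0\to\fa\to A\to B\to0$ gives $\Hom_A(\fa,N)\simeq\Ext^1_A(B,N)=0$.
\end{proof}

\begin{lemma}\label{find ideal}
Let $A$ be $\tau$-tilting finite and $M$ a $\tau$-regular $A$-module. Then there is an ideal $\fa$ such that $B:=A/\fa$ satisfies
\[M\otimes_A\fa=0,\qquad DB\otimes_A\fa=0\qquad\mbox{and}\qquad\pdim_BM\le1.\]
\end{lemma}

\begin{proof}
Let $P'\xrightarrow{f}P\to M\to0$ be a minimal projective presentation. By Proposition \ref{tau facts}(3), there is a minimal two-term presilting complex with class $[P]-[P']$. Its two terms have no common non-zero direct summand \cite[Proposition 2.5]{AIR}. After adding a contractible complex, we may therefore write it as $f':P'\to P$. Let $U:=\Cok f'$, and let $\fa$ be the annihilator of $U$.

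Since $f'$ is presilting, $\Hom_A(f',U)$ is surjective, and hence so is $\Hom_A(f',N)$ for every $N\in\Fac U$. We have $DB\in\Fac U$, since $U$ is a faithful $B$-module. Thus $f'\otimes_AB$ is injective. Also $\im f'\supset P\fa$.

For every $h\in\Hom_A(P',P)$, we have
\[\rank h=\rank(h\otimes_AB)+\dim_k(\im h\cap P\fa)\le\dim_k(P'\otimes_AB)+\dim_kP\fa.\]
Equality holds if and only if $h\otimes_AB$ is injective and $\im h\supset P\fa$. In this case $\Cok h$ is a $B$-module of projective dimension at most one. Moreover $h^{-1}(P\fa)=P'\fa$, so that $h(P'\fa)=P\fa$ and $(\Cok h)\otimes_A\fa=0$.

We have seen that equality holds for $h=f'$. By Proposition \ref{tau facts}(1), it also holds for $h=f$. This proves the assertions on $M$. It also gives $U\otimes_A\fa=0$, and hence $DB\otimes_A\fa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular theorem}]
(i)$\Rightarrow$(ii) is clear.

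(ii)$\Rightarrow$(iii) The orbit of a $\tau$-rigid module $U$ is open, and its closure is a generically $\tau$-regular component. By (ii), $U$ is $\tau^-$-regular, so $E^-(U)=c_A(U)=0$. The other inclusion is dual.

(iii)$\Rightarrow$(i) Both (iii) and $\tau$-tilting finiteness pass to $A^{\op}$. So it suffices to show that each $\tau$-regular module $M$ is $\tau^-$-regular. Take $\fa$ and $B$ as in Lemma \ref{find ideal}. By Lemma \ref{ideal criterion}(1), we only have to check \eqref{condition} for $M$.

The subcategory $\CC:=\{N\in\mod A\mid N\otimes_A\fa=0\}$ is a torsion class in $\mod A$. It consists of $B$-modules, and contains $M$ and $DB$. Let $\T$ be any torsion class in $\mod A$ with $DB\in\T\subset\CC$, and write $\T=\Fac T$ as in Proposition \ref{tau facts}(2). Then $T$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\Hom_A(\fa,T)=0$ and $\idim_BT\le1$.
\item Each $N\in\T$ admits an exact sequence $0\to N'\to T_0\to N\to0$ with $T_0\in\add T$ and $N'\in\T$.
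\item Each $N\in\T$ with $\Ext^1_B(N,\T)=0$ belongs to $\add T$.
\end{enumerate}
Indeed, $T$ has annihilator $\fa$ and is $\tau^-$-rigid by (iii), so (a) follows from Lemma \ref{ideal criterion}(2). Property (b) holds since $T$ is a tilting $B$-module, and (c) follows from (b).

First take $\T=\CC$, and choose $0\to N'\to T_0\to M\to0$ as in (b). Since $\Ext_B^1(T_0,\T)=0$ and $\pdim_BM\le1$, we have $\Ext^1_B(N',\T)=0$. So $N'\in\add T$ by (c), and (a) gives $\idim_BM\le1$.

Next take $\T=\{N\in\CC\mid\Ext^1_B(M,N)=0\}$. This is a torsion class, since $\pdim_BM\le1$, and it contains $DB$. Since $M$ embeds in an injective $B$-module, a minimal left $\T$-approximation of $M$ gives an exact sequence
\[0\to M\to N\to N''\to0\]
of $B$-modules with $N\in\T$. Wakamatsu's lemma gives $\Ext^1_B(N'',\T)=0$, and hence $\Ext^1_B(N,\T)=0$. So $N\in\add T$ by (c), and (a) gives $\Hom_A(\fa,M)=0$. Thus $M$ satisfies \eqref{condition}.
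\end{proof}

\end{document}
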